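\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Modified scattering for the one dimensional cubic NLS by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small solutions of the one dimensional cubic nonlinear
Schr\"odinger equation and of its short range perturbations. We give a
short proof of the theorem of Ifrim and Tataru on decay, modified
scattering and asymptotic completeness in $H^{0,1}$. All three
statements are deduced from two elementary energy relations, which
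compare the equation with the ODE obtained by deleting its dispersive
term.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the Cauchy problem
\begin{equation}\label{nls}
iu_t+\frac12u_{xx}=u f(|u|^2),\qquad f(r)=\lambda r+F(r),\qquad u(0)=u_0,
\end{equation}
for $u:\R\times\R\to\mathbb C$, with $\lambda=\pm1$. The case $F=0$ is
the cubic nonlinear Schr\"odinger equation (NLS). In general $F$ is a
real $C^1$ function of short range type,
\begin{equation}\label{F}
|F(r)|\lesssim r^{1+\delta},\qquad |F'(r)|\lesssim r^\delta,\qquad 0<\delta\le1;
\end{equation}
larger $\delta$ are discussed in Remark~\ref{r:growth}. We ask how
solutions behave for large time when the data is small in the norm
\[
\|u_0\|_{H^{0,1}}^2=\|u_0\|_{L^2}^2+\|xu_0\|_{L^2}^2 .
\]

Such solutions decay like linear waves, but acquire a logarithmic phase
shift. Ozawa \cite{O} constructed solutions with prescribed asymptotics
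of this kind, and Deift and Zhou \cite{DZ} analyzed the defocusing cubic
equation, with large data, by inverse scattering.

For small data there are several proofs which avoid integrability; see
the survey \cite{Mu}. Each selects an amplitude, shows that it solves an
ODE up to a remainder, and proves that the $L^\infty$ norm of the
remainder is integrable in time. Hayashi and Naumkin \cite{HN,HN2} and
Kato and Pusateri \cite{KP} use the Fourier transform of $u$. Lindblad
and Soffer \cite{LS} use the values of $u$ on the rays $x=vt$, which
requires more regular data. Ifrim and Tataru \cite{IT} use wave packet
averages of $u$, and obtain the theorem below.

The converse problem, in which the asymptotic profile $W$ is given, is
usually solved by a separate fixed point argument around an approximate
solution. This is done in \cite{HN2} with a fixed loss of regularity,
and by Chen and Qiang \cite{CQ} for $W\in H^2$. In \cite{IT} only
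$O(\epsilon^2)$ derivatives are lost for data of size $\epsilon$. That
proof uses a time dependent regularization of $W$, two weighted
Strichartz spaces, and the space $V^2$ of functions of bounded
$2$-variation. Large profiles, which we do not consider, have been
treated through a finer study of the linearized flow by Kawamoto and
Mizutani \cite{KM} in the defocusing case, and by Shen and Wu \cite{SW}
for both signs, with $u_0\in L^2$.

Here we work in the variables of \cite{LS}, but we never estimate a
remainder pointwise. We compare the solution in $L^2$ with an
\emph{exact} solution of the ODE, restarted on each dyadic time
interval. This costs one integration by parts, and gives both the decay
and the asymptotics. For the converse problem we add one observation:
the $\dot H^1$ energies of the PDE and of the ODE evolve by the same
formula. Their difference therefore obeys a scalar Gronwall inequality
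with no dispersive term, and this inequality replaces the
regularization, the function spaces and the fixed point at infinity.

Several ingredients have precedents. Pairing the dispersive term with an
$H^1$ function goes back to Tsutsumi and Yajima \cite{TY}. Georgiev and
Ozawa \cite{GO} use it in the long range case to prove convergence in
$L^2$, with the pointwise decay as a hypothesis. Subtracting two
energies is the relative energy device of weak--strong stability
\cite{Da}. Solving backward from a finite time which then tends to
infinity is also classical, see for instance \cite{Me}.

To state the result we use the unitary Fourier transform and the phase
\begin{equation}\label{Theta}
\Theta(t,r)=\lambda r\log t-\int_t^\infty F(r/s)\,ds .
\end{equation}

\begin{theorem}[Ifrim--Tataru \cite{IT}]\label{t:main}
There are constants $C,c>0$, depending at most on $F$, such that the
following holds for all sufficiently small $\epsilon>0$.

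a) (Global solutions and decay) If $\|u_0\|_{H^{0,1}}\le\epsilon$, then
\eqref{nls} has exactly one solution with
$e^{-\frac{it}2\partial_x^2}u\in C(\R;H^{0,1})$, and
\begin{equation}\label{bounds}
\|u(t)\|_{L^\infty}\lesssim\epsilon|t|^{-\frac12},\qquad
\|e^{-\frac{it}2\partial_x^2}u(t)\|_{H^{0,1}}\lesssim\epsilon(1+|t|)^{C\epsilon^2}.
\end{equation}

b) (Asymptotics) For each such solution there is
$W\in H^{1-C\epsilon^2}(\R)$ so that, for $t\ge1$,
\begin{align}
u(t,x)&=t^{-\frac12}e^{\frac{ix^2}{2t}}\,W(x/t)\,e^{-i\Theta(t,|W(x/t)|^2)}+err_x,\label{asy-x}\\
\hat u(t,\xi)&=e^{\frac{i\pi}4}e^{-\frac{it\xi^2}2}\,W(\xi)\,e^{-i\Theta(t,|W(\xi)|^2)}+err_\xi,\label{asy-xi}
\end{align}
with
\begin{align*}
\|err_x\|_{L^\infty}&\lesssim\epsilon t^{-\frac34+C\epsilon^2},&
\|err_x(t,vt)\|_{L^2_v}&\lesssim\epsilon t^{-1+C\epsilon^2},\\
\|err_\xi\|_{L^\infty}&\lesssim\epsilon t^{-\frac14+C\epsilon^2},&
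\|err_\xi\|_{L^2_\xi}&\lesssim\epsilon t^{-\frac12+C\epsilon^2}.
\end{align*}

c) (Asymptotic completeness) If $\|W\|_{H^{1+\epsilon^2}}\le c\epsilon$,
then there is $u_0$ with $\|u_0\|_{H^{0,1}}\le\epsilon$ whose solution
satisfies \eqref{asy-x} and \eqref{asy-xi} with this $W$ and with the
error bounds above.
\end{theorem}

Part (c) contains the version in \cite{IT}, where $W$ is small in
$H^{1+C\epsilon^2}$ with $C$ large. The proof occupies the next section.
Besides standard Sobolev space inequalities it quotes only the
Strichartz estimate, which is confined to the local theory. First we
explain where our formulation departs from the one in the arXiv version
of \cite{IT}.

\begin{remark}
We have adjusted the sign of the logarithmic phase and the factor
$e^{i\pi/4}$ to match \eqref{nls}, and have made explicit that the
expansions concern $t\ge1$. Two further corrections are needed.

(i) The rate $t^{-1+C\epsilon^2}$ for $err_x$ is stated in \cite{IT} in
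$L^2_x$, but is proved there in $L^2_v$, as here. In $L^2_x$ it is false;
see Remark~\ref{r:rate}.

(ii) The integral in \eqref{Theta}, which for powers already appears in
\cite{O}, is absent from \cite{IT}. If $F=0$ or $\delta\ge\frac12$ it
can be absorbed in the errors, by \eqref{short} below. If
$F(r)=r^{1+\delta}$ with $\delta<\frac12$, it equals
$\delta^{-1}r^{1+\delta}t^{-\delta}$. This exceeds the permitted $L^2$
error, so the integral has to be kept.
\end{remark}

\begin{remark}\label{r:growth}
In \cite{IT}, where the proof is written for $F=0$, no upper bound on
$\delta$ is stated. Our condition $\delta\le1$ allows $F$ to vanish to
any higher order at $0$, and only limits its growth at infinity. It
matters only near $t=0$, since our solutions satisfy $|u|\le1$ for
$|t|\ge1$. Without such a limit, smooth solutions which start out small
in $H^{0,1}$ can blow up. For $f(r)=r-r^3$ the virial identity gives
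$\frac{d^2}{dt^2}\|xu\|_{L^2}^2\le4H$, where
$H=\int\frac12|u_x|^2+\frac12|u|^4-\frac14|u|^8\,dx$ is conserved. The
data $\epsilon n^{\frac12}e^{-n^2x^2}$ have size $O(\epsilon)$ in
$H^{0,1}$, and $H<0$ for large $n$, so Glassey's argument \cite{G}
applies.
\end{remark}

\section{Proof of Theorem~\ref{t:main}}

We write $\|\cdot\|$ for the $L^2$ norm. We will use
\begin{equation}\label{GN}
\|g\|_{L^\infty}^2\le\|g\|\,\|g'\|,\qquad
\|g\|_{H^{1-\theta}}\le\|g\|^{\theta}\|g\|_{H^1}^{1-\theta}\quad(0\le\theta\le1),
\end{equation}
and, in part (c), the product estimate
\begin{equation}\label{prod}
\|gh\|_{H^s}\lesssim\|g\|_{H^{\max(1,s)}}\|h\|_{H^s},\qquad\text{uniformly for }0\le s\le2 .
\end{equation}
The latter is the Leibniz rule for $s=0,1,2$, and follows by
interpolation in between.

\subsection{The local theory}

This part is standard; compare \cite{Ts,IT}. Let
\begin{equation}\label{L}
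L=x+it\partial_x=e^{\frac{it}2\partial_x^2}\,x\,e^{-\frac{it}2\partial_x^2}
=it\,e^{\frac{ix^2}{2t}}\partial_x\,e^{-\frac{ix^2}{2t}} .
\end{equation}

\begin{proposition}\label{p:local}
Data $u(t_0)$ which is small in $L^2$, given at any time $t_0$,
generates a global solution $u\in C_tL^2\cap L^4_{t,loc}L^\infty$. It is
unique in this class on every interval containing $t_0$, its $L^2$ norm
is constant, and $u(t)\in L^2$ depends continuously on the data. If
$Lu(t_0)\in L^2$, then $Lu\in C(\R;L^2)$ and
\begin{equation}\label{L-local}
\|Lu(t)\|\le2\|Lu(t_0)\|,\qquad|t-t_0|\le1 .
\end{equation}
\end{proposition}

\begin{proof}
On $[t_0-1,t_0+1]$ we use the Strichartz estimate \cite[Section 2.3]{Ca}
\[
\|u\|_{L^\infty L^2}+\|u\|_{L^4L^\infty}\lesssim
\|u(t_0)\|+\|(i\partial_t+\tfrac12\partial_x^2)u\|_{L^1L^2}.
\]
The differential of $u\mapsto uf(|u|^2)$ is $O(|u|^2+|u|^4)$, which is
small in $L^1L^\infty$ when $u$ is small in $L^4L^\infty$. So the Picard
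iteration contracts in a small ball of $C_tL^2\cap L^4L^\infty$, and
Gronwall's inequality gives uniqueness and continuous dependence. As $f$
is real, $\|u(t)\|$ is conserved and the construction can be repeated.
By \eqref{L} and the chain rule,
$|L(uf(|u|^2))|\lesssim(|u|^2+|u|^4)|Lu|$. Since $L$ commutes with the
linear equation, all the iterates satisfy \eqref{L-local}, and hence so
does their limit. Duhamel's formula then shows that $Lu$ is continuous.
\end{proof}

For $t>0$ we pass to the unknown $w(t,v)$ defined by
\[
u(t,x)=t^{-\frac12}e^{\frac{ix^2}{2t}}w(t,x/t).
\]
By \eqref{L},
\begin{equation}\label{dict}
\|w\|=\|u\|,\quad\|w_v\|=\|Lu\|,\quad
\|w\|_{H^1}=\|e^{-\frac{it}2\partial_x^2}u\|_{H^{0,1}},\quad
\|w\|_{L^\infty}=t^{\frac12}\|u\|_{L^\infty}.
\end{equation}
The solutions above with $Lu\in L^2$ become solutions
$w\in C((0,\infty);H^1)$ of
\begin{equation}\label{pde}
iw_t+\frac1{2t^2}w_{vv}=N(t,w),\qquad N(t,\zeta):=\zeta f(|\zeta|^2/t).
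\end{equation}

The symmetry $u(t)\mapsto\bar u(-t)$ lets us consider only $t\ge0$.
Proposition~\ref{p:local} gives the existence in part (a), and also the
uniqueness. Indeed, by \eqref{GN} and \eqref{dict}, any solution in the
class of part (a) lies in $L^\infty_{loc}((0,\infty);L^\infty)$. It
therefore conserves its $L^2$ norm, and agrees for $t>0$ with the
solution of Proposition~\ref{p:local} which has the same value at $t=1$.
By continuity the latter solution equals $u_0$ at $t=0$, and so it is
determined by $u_0$.

\subsection{Comparison with the asymptotic equation}

Deleting the dispersive term in \eqref{pde} leaves
\begin{equation}\label{ode}
ia_t=N(t,a).
\end{equation}
This ODE preserves $|a|$, and $\partial_t\Theta(t,r)=f(r/t)$. So its
solutions are $t\mapsto\Phi_t(\zeta)$, where
\[
\Phi_t(\zeta)=\zeta e^{-i\Theta(t,|\zeta|^2)},\qquad
\Phi_t^{-1}(\zeta)=\zeta e^{i\Theta(t,|\zeta|^2)} .
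\]
To a solution $w$ of \eqref{pde} we attach its profile at time $t$,
\[
b(t,v):=\Phi_t^{-1}(w(t,v)).
\]
Then $|b|=|w|$, and $b$ would be constant in time if $w$ solved
\eqref{ode}.

Both the forward and the backward problem will use the bootstrap bounds
\begin{equation}\label{boot}
\|w(t)\|_{L^\infty}\le D\eta,\qquad\|w_v(t)\|\le2\eta t^\kappa,
\qquad\text{where }\kappa:=6D^2\eta^2 .
\end{equation}
Here $D$ is a large constant, and $\eta$ is small depending on $D$ and
$F$; in particular $\kappa\le\frac1{16}$. Implicit constants do not
depend on $D$ or $\eta$. From now on $t\ge1$. For $r\le D^2\eta^2$,
\eqref{F} gives $|f'(r)|\le2$ and $|\partial_r\Theta|\le1+\log t$.
Consequently, on the disc $|\zeta|\le D\eta$,
\begin{equation}\label{lip}
\operatorname{Lip}N(t,\cdot)\le\kappa t^{-1},\qquad
\operatorname{Lip}\Phi_t^{\pm1}\le1+2D^2\eta^2(1+\log t)\le2t^\kappa .
\end{equation}
On the same disc, \eqref{F} also gives
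\begin{equation}\label{short}
|\Phi_t(\zeta)-\zeta e^{-i\lambda|\zeta|^2\log t}|\le t^{-\delta}|\zeta|,
\qquad|F'(|\zeta|^2/t)|\le t^{-\delta}.
\end{equation}

These are the two energy relations.

\begin{lemma}\label{l:energy}
Let $w,a\in C(I;H^1)$ solve \eqref{pde} and \eqref{ode} respectively on
an interval $I\subset[1,\infty)$, with $|w|,|a|\le D\eta$. Then
\begin{equation}\label{E0}
\frac d{dt}\|w-a\|^2\le t^{-2}\|w_v\|\,\|a_v\|+2\kappa t^{-1}\|w-a\|^2 .
\end{equation}
Moreover, both $y=w$ and $y=a$ satisfy
\begin{equation}\label{E1}
t\frac d{dt}\|y_v\|^2=2\Im\int f'(|y|^2/t)\,y^2\,\bar y_v^2\,dv .
\end{equation}
In particular, $\|y_v(t)\|\le(t/s)^\kappa\|y_v(s)\|$ for $s\le t$ in $I$.
\end{lemma}

\begin{proof}
Since $w-a\in C(I;H^1)\cap C^1(I;H^{-1})$, we may differentiate its
squared norm and integrate by parts once:
\[
\frac d{dt}\|w-a\|^2=-t^{-2}\Im\int w_v\bar a_v\,dv
+2\Im\int\big(N(t,w)-N(t,a)\big)\overline{(w-a)}\,dv .
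\]
Now \eqref{lip} gives \eqref{E0}. The linear part of \eqref{pde}
generates a unitary flow which commutes with $\partial_v$. Hence for
either equation
$\frac d{dt}\|y_v\|^2=2\Im\int\partial_v[N(t,y)]\,\bar y_v\,dv$. With
$f$ and $f'$ evaluated at $|y|^2/t$, we have
\[
\partial_v[N(t,y)]=(f+t^{-1}|y|^2f')\,y_v+t^{-1}f'y^2\,\bar y_v .
\]
The coefficient of $y_v$ is real, so \eqref{E1} follows. Its right side
is at most $\kappa\|y_v\|^2$, which gives the last claim.
\end{proof}

We deduce that the profile moves very little.

\begin{lemma}\label{l:profile}
Let $w\in C(I;H^1)$ solve \eqref{pde} and satisfy \eqref{boot} on an
interval $I\subset[1,\infty)$. Then $\|b_v(t)\|\le4\eta t^{2\kappa}$,
and for $s\le t$ in $I$,
\begin{equation}\label{cauchy}
\|b(t)-b(s)\|\lesssim\eta s^{-\frac12+2\kappa},\qquad
\|b(t)-b(s)\|_{L^\infty}\lesssim\eta s^{-\frac14+2\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
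The bound on $b_v$ follows from \eqref{lip}. In \eqref{cauchy} we may
assume $t\le2s$, since the general case follows by summing a geometric
series. Let $a(\tau)=\Phi_\tau(b(s))$, which is the solution of
\eqref{ode} with $a(s)=w(s)$. By Lemma~\ref{l:energy},
$\|a_v(\tau)\|\le2\eta\tau^\kappa$ on $[s,t]$. Then \eqref{E0} and
Gronwall's inequality give $\|w(t)-a(t)\|^2\lesssim\eta^2s^{-1+2\kappa}$.
Since
\[
b(t)-b(s)=\Phi_t^{-1}(w(t))-\Phi_t^{-1}(a(t)),
\]
the $L^2$ bound follows from \eqref{lip}. Combining it with the bound on
$b_v$ in \eqref{GN} gives the $L^\infty$ bound.
\end{proof}

\subsection{Proof of the global bounds}

Take $\eta=2\epsilon$. By Proposition~\ref{p:local}, \eqref{dict} and
\eqref{GN},
\[
\|w(t)\|_{L^\infty}\le\|w(t)\|_{H^1}\le\eta,\qquad0<t\le1 .
\]
If \eqref{boot} holds on $[1,T]$, then on that interval the two lemmas
give
\[
\|w_v(t)\|\le\eta t^\kappa,\qquad
\|w(t)\|_{L^\infty}\le\|b(1)\|_{L^\infty}+\|b(t)-b(1)\|_{L^\infty}\lesssim\eta .
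\]
For large $D$ this strictly improves \eqref{boot}. By continuity,
\eqref{boot} holds for all $t\ge1$. In view of \eqref{dict} and the
conservation of $\|u\|$, we obtain \eqref{bounds}.

\subsection{The asymptotic expansion}

We keep $\eta=2\epsilon$. By \eqref{cauchy}, the limit
$W=\lim_{t\to\infty}b(t)$ exists in $L^2\cap L^\infty$. By \eqref{lip}
we have $|w-\Phi_t(W)|\le2t^\kappa|b-W|$, so
\begin{equation}\label{w-asy}
\|w(t)-\Phi_t(W)\|\lesssim\eta t^{-\frac12+3\kappa},\qquad
\|w(t)-\Phi_t(W)\|_{L^\infty}\lesssim\eta t^{-\frac14+3\kappa}.
\end{equation}
This is \eqref{asy-x} with its error bounds. Lemma~\ref{l:profile} and
\eqref{GN} also give
\[
\|b(2^{j+1})-b(2^j)\|_{H^{1-5\kappa}}\lesssim\eta\,2^{-j\kappa/2}.
\]
These bounds are summable, so $W\in H^{1-5\kappa}$.

For \eqref{asy-xi} we complete the square in the Fourier integral, as in
\cite{HN}, to get
\[
\hat u(t,\xi)=e^{\frac{i\pi}4}e^{-\frac{it\xi^2}2}\big(e^{\frac i{2t}\partial_v^2}w\big)(t,\xi).
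\]
Let $h=(e^{\frac i{2t}\partial_v^2}-1)w$. Since
$|e^{-\frac{ik^2}{2t}}-1|\le\min(2,t^{-\frac12}|k|)$, we have
$\|h\|\le t^{-\frac12}\|w_v\|$ and $\|h_v\|\le2\|w_v\|$. Hence
$\|h\|_{L^\infty}\lesssim t^{-\frac14}\|w_v\|$. Together with
\eqref{boot} and \eqref{w-asy}, this bounds $err_\xi$ and proves
part (b).

\subsection{Asymptotic completeness}

We now set
\[
\eta=c\epsilon,\qquad\sigma=\epsilon^2\le\tfrac14,\qquad\beta=\min(\delta,\tfrac14),
\]
with $c$ so small that $10\kappa\le\beta\sigma$, that is,
$60D^2c^2\le\beta$. Given $\|W\|_{H^{1+\sigma}}\le\eta$, let
\[
a(t)=We^{-i\lambda|W|^2\log t}.
\]
This function solves \eqref{ode} with $F=0$. Expanding the exponential
and using \eqref{prod} we find, as $D$ is large,
\begin{equation}\label{a-bd}
\|a(t)\|_{L^\infty}\le\eta,\qquad
\|a(t)\|_{H^{1+\sigma}}\le\eta\,e^{O(\eta^2\log t)}\le\eta t^\kappa .
\end{equation}
For $T>1$, Proposition~\ref{p:local} provides a solution $w^T$ of
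\eqref{pde} with $w^T(T)=a(T)$. Denote its profile by $b^T$.

\begin{lemma}\label{l:back}
If $c$ is small enough, then $w^T$ satisfies \eqref{boot} on $[1,T]$.
On this interval, uniformly in $T$,
\begin{equation}\label{back}
\|b^T(t)-W\|\lesssim\eta t^{-\beta},\qquad
\|w^T(t)-a(t)\|\lesssim\eta t^{\kappa-\beta}.
\end{equation}
\end{lemma}

Let us first see how the lemma implies part (c). For $1\le t\le T\le T'$,
the $L^2$ energy estimate for the difference of two solutions of
\eqref{pde} gives, by \eqref{lip} and \eqref{back},
\[
\|w^{T'}(t)-w^T(t)\|\le T^\kappa\|w^{T'}(T)-a(T)\|\lesssim\eta T^{2\kappa-\beta}.
\]
Thus $w^T(1)$ converges in $L^2$ as $T\to\infty$. Since
$\|w^T(1)\|=\|W\|\le\eta$ and $\|w_v^T(1)\|\le2\eta$, the limit has
$H^1$ norm at most $3\eta$. Let $u$ be the solution from
Proposition~\ref{p:local} for which $w(1)$ is this limit. By
\eqref{L-local}, $\|u(0)\|_{H^{0,1}}\le6\eta\le\epsilon$. By continuous
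dependence and \eqref{lip}, the bounds \eqref{back} pass to the limit,
so $b(t)\to W$ in $L^2$. Hence $W$ is the function which part (b)
assigns to $u$, and part (c) follows.

\begin{proof}[Proof of Lemma~\ref{l:back}]
We drop the superscript and put $z=w-a$. By \eqref{a-bd}, the
inequalities \eqref{boot} are strict at $t=T$. By continuity it is
enough to assume them on an interval $[t_0,T]\subset[1,T]$, and to prove
there both \eqref{back} and a strict improvement of \eqref{boot}.

\medskip
\emph{(i) Bounds below $H^1$.} We have $|b(T)|=|W|$, and
$|b(T)-W|=|a(T)-\Phi_T(W)|\le T^{-\delta}|W|$ by \eqref{short}. So
\eqref{cauchy}, applied between $t$ and $T$, gives the first bound in
\eqref{back}. It also gives $\|w(t)\|_{L^\infty}\lesssim\eta$, which
improves the first half of \eqref{boot}. The second bound in
\eqref{back} follows from
\[
|z|\le|\Phi_t(b)-\Phi_t(W)|+|\Phi_t(W)-a|\le2t^\kappa|b-W|+t^{-\delta}|W|.
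\]
Interpolating it with $\|z_v\|\le3\eta t^\kappa$, we obtain
\begin{equation}\label{weak}
\|z\|_{L^\infty}+\|z_v\|_{H^{-\sigma}}\lesssim\|z\|_{H^{1-\sigma}}\lesssim\eta t^{\kappa-\beta\sigma}.
\end{equation}

\medskip
\emph{(ii) The $H^1$ bound.} Consider the difference of energies
\[
E(t)=\|w_v\|^2-\|a_v\|^2=\|z_v\|^2+2\Re\int a_v\bar z_v\,dv,\qquad E(T)=0 .
\]
We pair $a_v\in H^\sigma$ with $z_v\in H^{-\sigma}$, using \eqref{a-bd}
and \eqref{weak}, to get
\begin{equation}\label{coercive}
\|z_v\|^2\le|E|+O(\eta^2t^{2\kappa-\beta\sigma}).
\end{equation}
Now subtract the identity \eqref{E1} for $a$, in which $f'=\lambda$,
from the one for $w$:
\[
tE'=2\Im\int\big(f'(|w|^2/t)w^2-\lambda a^2\big)\bar w_v^2\,dv
+4\lambda\Im\int a^2\bar a_v\bar z_v\,dv
+2\lambda\Im\int a^2\bar z_v^2\,dv .
\]
The bracket in the first integral equals $\lambda(w+a)z+F'(|w|^2/t)w^2$.
By \eqref{weak} and \eqref{short} it is $O(\eta^2t^{\kappa-\beta\sigma})$,
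so the first term is $O(\eta^4t^{3\kappa-\beta\sigma})$. By \eqref{prod},
the second term is bounded by a constant times
\[
\|a^2\bar a_v\|_{H^\sigma}\|z_v\|_{H^{-\sigma}}
\lesssim\|a\|_{H^{1+\sigma}}^3\|z_v\|_{H^{-\sigma}}
\lesssim\eta^4t^{4\kappa-\beta\sigma}.
\]
The third term has size at most $2\eta^2\|z_v\|^2$, and here we use
\eqref{coercive}. Altogether,
\[
t|E'|\le\kappa|E|+O(\eta^4t^{4\kappa-\beta\sigma}).
\]
We apply Gronwall's inequality backward from $T$. Since
$5\kappa\le\beta\sigma/2$,
\[
|E(t)|\lesssim\eta^4\int_1^\infty s^{5\kappa-\beta\sigma}\,\frac{ds}s
\le\frac{2\eta^4}{\beta\sigma}=\frac{2c^2}\beta\,\eta^2 .
\]
For small $c$ this gives $|E|\le\eta^2$. Therefore
$\|w_v\|^2\le\|a_v\|^2+\eta^2\le2\eta^2t^{2\kappa}$, which improves the
second half of \eqref{boot}.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\begin{remark}\label{r:rate}
The norm $\|err_x\|_{L^2_x}$ need not even be $o(t^{-3/4})$. Take $F=0$,
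and apply part (c) to a small compactly supported $W$ which is smooth
away from $0$ and equals $\mu e^{i|v|}$ near $0$, with $\mu>0$. Such a
$W$ lies in $H^s$ for all $s<\frac32$. For $z=w-a$ we have
$\|z\|=\|err_x\|_{L^2_x}$ and
\[
\frac1{2t^2}a_{vv}=-iz_t-\frac1{2t^2}z_{vv}+N(t,w)-N(t,a).
\]
Test this against $\varphi(T^{\frac12}v)$, where $\varphi\in C_c^\infty$
and $\varphi(0)=1$, and integrate over $T\le t\le2T$. Near $v=0$ we have
$a=We^{-i\lambda\mu^2\log t}$, and $W''$ is $2i\mu$ times a Dirac mass
plus a bounded function. So for large $T$ the left side has modulus
comparable to $\mu T^{-1}$. The right side is
$O(T^{-\frac14}\sup_{[T,2T]}\|z\|)$. Hence
$\sup_{[T,2T]}\|z\|\gtrsim\mu T^{-\frac34}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ca} T.~Cazenave, \emph{Semilinear Schr\"odinger equations},
Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CQ} G.~Chen and Y.~Qiang, \emph{On the final-state problem for
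the 1D cubic NLS}, arXiv:2605.23063.

\bibitem{Da} C.~M.~Dafermos, \emph{The second law of thermodynamics and
stability}, Arch. Rational Mech. Anal. 70 (1979), 167--179.

\bibitem{DZ} P.~Deift and X.~Zhou, \emph{Long-time asymptotics for
solutions of the NLS equation with initial data in a weighted Sobolev
space}, Comm. Pure Appl. Math. 56 (2003), 1029--1077.

\bibitem{GO} V.~Georgiev and T.~Ozawa, \emph{On completeness of modified
wave operators for defocusing NLS}, arXiv:2509.15921.

\bibitem{G} R.~T.~Glassey, \emph{On the blowing up of solutions to the
Cauchy problem for nonlinear Schr\"odinger equations}, J. Math. Phys. 18
(1977), 1794--1797.

\bibitem{HN} N.~Hayashi and P.~I.~Naumkin, \emph{Asymptotics for large
time of solutions to the nonlinear Schr\"odinger and Hartree equations},
Amer. J. Math. 120 (1998), 369--389.

\bibitem{HN2} N.~Hayashi and P.~I.~Naumkin, \emph{Domain and range of the
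modified wave operator for Schr\"odinger equations with a critical
nonlinearity}, Comm. Math. Phys. 267 (2006), 477--492.

\bibitem{IT} M.~Ifrim and D.~Tataru, \emph{Global bounds for the cubic
nonlinear Schr\"odinger equation (NLS) in one space dimension},
Nonlinearity 28 (2015), 2661--2675; arXiv:1404.7581.

\bibitem{KP} J.~Kato and F.~Pusateri, \emph{A new proof of long-range
scattering for critical nonlinear Schr\"odinger equations}, Differential
Integral Equations 24 (2011), 923--940.

\bibitem{KM} M.~Kawamoto and H.~Mizutani, \emph{Modified wave operators
for the defocusing cubic nonlinear Schr\"odinger equation in one space
dimension with large scattering data}, arXiv:2506.01871.

\bibitem{LS} H.~Lindblad and A.~Soffer, \emph{Scattering and small data
completeness for the critical nonlinear Schr\"odinger equation},
Nonlinearity 19 (2006), 345--353.

\bibitem{Me} F.~Merle, \emph{Construction of solutions with exactly $k$
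blow-up points for the Schr\"odinger equation with critical
nonlinearity}, Comm. Math. Phys. 129 (1990), 223--240.

\bibitem{Mu} J.~Murphy, \emph{A review of modified scattering for the 1d
cubic NLS}, RIMS K\^oky\^uroku Bessatsu B88 (2021).

\bibitem{O} T.~Ozawa, \emph{Long range scattering for nonlinear
Schr\"odinger equations in one space dimension}, Comm. Math. Phys. 139
(1991), 479--493.

\bibitem{SW} J.~Shen and Y.~Wu, \emph{Modified wave operators for the
critical long-range nonlinear Schr\"odinger equation}, arXiv:2611.31754.

\bibitem{Ts} Y.~Tsutsumi, \emph{$L^2$-solutions for nonlinear
Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac. 30
(1987), 115--125.

\bibitem{TY} Y.~Tsutsumi and K.~Yajima, \emph{The asymptotic behavior of
nonlinear Schr\"odinger equations}, Bull. Amer. Math. Soc. 11 (1984),
186--188.

\end{thebibliography}

\end{document}
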